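\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Dal}{{\mathfrak D}_{al}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\sq}{{\mathsf q}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

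\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Topological invariants of gapped states on arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Artymowicz, Kapustin and Yang defined the Hall conductance and its non-abelian and higher-dimensional analogs for gapped states on semilinear subsets of $\RR^n$. We remove the hypothesis on the subset. On any lattice the invariants are homology classes of cycles which decay like $\exp(-r^\alpha)$ for every $\alpha<1$, although the interactions need only decay faster than every power. The range of $\alpha$ is optimal. We construct a gapped state of Hall conductance one on a lattice in $\RR^3$ where this value cannot come from a cycle decaying like $e^{-r}$, nor from a class in Roe's coarse homology.
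\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

A gapped state of a quantum lattice system with a compact Lie symmetry $G$ has real-valued invariants, the first of which is the Hall conductance. Which invariants exist depends on the large-scale shape of the lattice $\Lambda\subset\RR^n$. Artymowicz, Kapustin and Yang \cite{AKY} treated lattices lying within a bounded distance of a semilinear set $W$, that is, a finite union of polyhedra. Their main theorem attaches to a $G$-invariant gapped state linear maps
\begin{equation}\label{eq:AKY}
\check H^{2k-1}(\widehat W,\RR)\longrightarrow \Sym^{k+1}(\fg^*)^G,\qquad k\ge1,
\end{equation}
where $\widehat W\subseteq S^{n-1}$ is the set of asymptotic directions of $W$. They showed that these maps obstruct gauging of the symmetry.

For a general lattice one might expect the invariants to lie in Roe's coarse homology \cite{Roe}, whose chains are supported on simplices of bounded diameter. However, the interactions allowed in \cite{AKY} only decay faster than every power of the distance, and the known formulas produce cycles with the same weak decay. We show that the truth lies strictly between these two possibilities, and we find the critical exponent.

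\subsection{Main Results and Outline}

A \emph{weight of type $se$} is a function $\omega(r)=\exp(r^\alpha)$ with $0<\alpha<1$. A \emph{weight of type $al$} is a function $\omega(r)=(1+r)^\alpha$ with $\alpha>0$. For either type, let $C_p(\Lambda)$ be the Fr\'echet space of skew-symmetric functions $c:\Lambda^{p+1}\to\RR$ such that
\[
\|c\|_\omega=\sup_{\bx\in\Lambda^{p+1}}|c_\bx|\,\omega(\diam\bx)<\infty
\]
for all weights of that type. Put $(\partial c)_\bx=\sum_y c_{y\bx}$. Dividing the cycles by the closure of the boundaries gives spaces $H^{se}_p(\Lambda)$ and $H^{al}_p(\Lambda)$, with a natural map from the first to the second.

We call a cochain $\beta:\Lambda^{p+1}\to\RR$ \emph{admissible} if $\sum_{\diam\bx\le r}|\beta_\bx|=O(\omega(r))$ for some weight of type $se$, and \emph{tempered} if this holds for some weight of type $al$. Through $\langle c,\beta\rangle=\sum_\bx c_\bx\beta_\bx$, admissible cocycles pair with $H^{se}_p$ and tempered ones with $H^{al}_p$.

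\begin{theorem}\label{thm:main}
Let $\Lambda\subset\RR^n$ be any lattice, and let $\psi$ be a gapped state on $\Lambda$ invariant under an on-site action of a compact Lie group $G$. For every $k\ge1$ there is a class
\[
\nu^k_\psi\in H^{se}_{2k}(\Lambda)\otimes\Sym^{k+1}(\fg^*)^G
\]
with the following properties.
\begin{enumerate}[i)]
\item It depends only on $\psi$ and the action, is constant along smooth paths of $G$-invariant gapped states, and is compatible with adding trivial sites to $\Lambda$.
\item If $\Lambda$ lies within a bounded distance of a semilinear set $W$, each class in $\check H^{2k-1}(\widehat W,\RR)$ gives a tempered cocycle on $\Lambda$, independent of $\psi$, whose pairing with $\nu^k_\psi$ is the invariant \eqref{eq:AKY}.
\item If the symmetry of $\psi$ can be gauged uniformly (Definition \ref{def:gauge}), the image of $\nu^k_\psi$ in $H^{al}_{2k}(\Lambda)\otimes\Sym^{k+1}(\fg^*)^G$ vanishes.
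\end{enumerate}
\end{theorem}

The regions used in \cite{AKY} separate at a linear rate. Theorem \ref{thm:main} allows the rate $(\log r)^{1+\epsilon}$ (Example \ref{ex:forms}). Even for $\Lambda=\ZZ^3$ the class carries more information than \eqref{eq:AKY} (Example \ref{ex:stack}).

The following lattices show what the exponent means. Choose positive integers $R_1<R_2<\cdots$ and $L_t\ge R_t$, and integers $a_t$ with $a_t-a_{t-1}\ge10(L_t+L_{t-1})$, where $a_0=L_0=0$. Remove from the plane $x_3=0$ in $\RR^3$ the open squares $(a_t,a_t+R_t)\times(0,R_t)$. Erect a vertical wall of height $L_t$ on the boundary of the $t$-th square. The integer points of this surface form a \emph{chimney lattice}. It lies in the semilinear set
\[
W_0=\{0\le x_3\le\max(x_1,0)\},
\]
and $H^1(\widehat W_0,\RR)=\RR$. So every gapped $U(1)$-invariant state on it has a Hall conductance, which we measure in units of $e^2/h$.

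\begin{theorem}\label{thm:chimney}
Let $\Lambda$ be a chimney lattice.
\begin{enumerate}[i)]
\item If there is $\alpha<1$ such that $L_t\le\exp(R_t^\alpha)$ for infinitely many $t$, every gapped $U(1)$-invariant state on $\Lambda$ has Hall conductance zero.
\item If $L_t\ge\exp(6R_t)$ for all $t$ and $R_1$ exceeds an absolute constant, some gapped $U(1)$-invariant state on $\Lambda$ has Hall conductance one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
There is a lattice in $W_0$ which carries a gapped state of Hall conductance one, while the cocycle computing the Hall conductance vanishes on every coarse $2$-cycle and on every $2$-cycle with $c_\bx=O(e^{-\diam\bx})$. Thus Theorem \ref{thm:main} fails if $\alpha=1$ is allowed, and it fails for coarse homology.
\end{corollary}

The state in Theorem \ref{thm:chimney} ii) has uniformly bounded on-site charges. Its on-site dimensions are finite but unbounded, and its Hamiltonian has infinite range. Both features are permitted in \cite{AKY}; we do not know whether they can be avoided. We also leave open whether every $\nu^k_\psi$ has a representative decaying like $e^{-\kappa r}$ with some $\kappa>0$ depending on $\psi$.

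Section \ref{sec:systems} fixes notation and states two analytic lemmas. In Section \ref{sec:chains} we truncate the Hamiltonian at range $s$. This may destroy the gap. However, the gap survives if we truncate only inside one ball, and the radius of that ball can grow faster than every power of $s$. The resulting ground states agree on overlaps with very high accuracy, and together they determine an acyclic differential graded Lie algebra (DGLA). In Section \ref{sec:invariants} we solve the Maurer--Cartan equation in this DGLA and let $s\to\infty$. This proves Theorem \ref{thm:main} and Theorem \ref{thm:chimney} i). Section \ref{sec:example} constructs the state of Theorem \ref{thm:chimney} ii). Appendix \ref{app:lemmas} contains the proofs of the analytic lemmas.

\subsection{Related work}

Chains and coarse cochains were applied to gapped Hamiltonians by Kapustin and Spodyneiko \cite{KSp}. Kapustin and Sopenko \cite{KS22} introduced the DGLA of rapidly decaying operator-valued chains, proved that it is acyclic for gapped states, and paired a Maurer--Cartan element with conical partitions. The image of $\nu^k_\psi$ in $H^{al}$ is the class of their cycle. We use the deformation theory and the interpretation as an obstruction from \cite{AKY}. What is new here is the lift to $H^{se}$ and its optimality.

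Polynomially weighted versions of the uniformly finite homology of Block and Weinberger \cite{BW} appear in Engel's work on index theory \cite{Engel}. Ludewig and Thiang \cite{LT} pair free-fermion projections with coarse cohomology, and Kubota \cite{Kubota} develops a homology theory of invertible spin systems.

Our analytic tools are Lieb--Robinson bounds and the spectral flow \cite{BMNS,NSY}. The idea that a gap survives locally under a small extensive perturbation also appears in the work of Yin and Lucas on prethermalization \cite{YL}. Discrete gauge fields were used to give fermions fractional charge in the solvable models of \cite{LBKS}.

\section{Quantum lattice systems}\label{sec:systems}

In this section we recall the setting of \cite[Section 2]{AKY} and collect the locality estimates that we need.

\subsection{Observables and derivations}

Distances are measured in the $\ell^\infty$ metric. We write $B(x,r)$ for a ball and $X^r$ for the $r$-thickening of $X$. A \emph{lattice} is a subset $\Lambda\subset\RR^n$ with at most $C(1+r)^n$ points in any ball of radius $r$. Each site carries a finite-dimensional $\ZZ_2$-graded Hilbert space. An on-site action of $G$ has uniformly bounded on-site generators $\sq_x$, taken traceless, and we put $\sQ=\sum_x\ad\sq_x$.

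A \emph{brick} is a product of closed intervals with integer endpoints. An even, traceless, anti-hermitian observable $A$ has brick components $A^Y$. The component $A^Y$ is supported in $Y$ and satisfies $\|A^Y\|\le4^n\|A\|$. It vanishes if $A$ is supported in a brick not containing $Y$. Hence decay of the brick components and approximability by local observables are equivalent up to polynomial factors.

An observable is \emph{almost local at $x$} if it can be approximated in $B(x,r)$ with error $O(r^{-\infty})$. The Fr\'echet--Lie algebra $\Dal$ consists of the derivations $\sF=\sum_Y\ad\sF^Y$ with $\|\sF^Y\|=O((1+\diam Y)^{-\infty})$ uniformly in $Y$. A sum over sites of uniformly almost local, even, anti-hermitian terms defines an element of $\Dal$. We say that $\sF$ has \emph{range $s$} if $\sF^Y=0$ whenever $\diam Y>s$.

A state $\psi$ is \emph{gapped} if there are $\sH\in\Dal$ and $\Delta>0$ such that, for all local $A$,
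\begin{equation}\label{eq:gap}
-\sqrt{-1}\,\psi(A^*\sH(A))\ge\Delta\,|A|_\psi^2,\qquad |A|_\psi^2:=\psi(A^*A)-|\psi(A)|^2 .
\end{equation}
A \emph{smooth path of $G$-invariant gapped states} is a family $\psi\circ\alpha_u$, where the automorphisms $\alpha_u$ commute with $G$ and are generated by a smooth path in $\Dal$.

An anti-hermitian $A$ preserves a pure state $\varphi$ exactly when $|A|_\varphi=0$. For anti-hermitian $A$ and $B$, subtracting their expectations gives
\begin{equation}\label{eq:comm}
\max\big(|\varphi([A,B])|,\ |[A,B]|_\varphi\big)\le2\|A\|\,|B|_\varphi+2\|B\|\,|A|_\varphi .
\end{equation}

\subsection{Filters and perturbed ground states}

Fix an even real function $w$ with $\int w=1$, with Fourier transform supported in $(-\Delta/2,\Delta/2)$, and with $w(t)=O(\exp(-|t|^\alpha))$ for all $\alpha<1$ \cite[Lemma 2.3]{BMNS}. Let $\widetilde w$ be the odd function equal to $-\int_t^\infty w$ for $t>0$. The \emph{filters} of $\sH$ are
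\[
\cJ=\int w(t)\,\tau_t\,dt,\qquad \cK=\int\widetilde w(t)\,\tau_t\,dt,\qquad \tau_t=e^{t\sH}.
\]
They act on observables, and term by term on derivations. Integration by parts gives
\begin{equation}\label{eq:JK}
A=\cJ A+\cK(\sH(A)).
\end{equation}
If $\varphi$ is a gapped state for $\sH$ with gap $\Delta/2$, then
\begin{equation}\label{eq:filter}
|\cJ A|_\varphi=0,\qquad |\cK A|_\varphi\le\|\widetilde w\|_1\,|A|_\varphi .
\end{equation}

We use two standard estimates, both uniform for $\sH$ in a bounded subset of $\Dal$. First, $\cJ$ and $\cK$ preserve uniform almost locality (\cite[Section 2.3]{AKY}, \cite[Appendix F]{KS22}). Second, suppose that $\sH$ has range $2s$ and that $A$ is even and supported in a brick $X$. The Lieb--Robinson bound \cite{NSY} says that $\tau_tA$ can be approximated in $X^r$ with error
\begin{equation}\label{eq:LR}
C\|A\|(1+\diam X)^n\,e^{v|t|-r/2s},
\end{equation}
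where $C$ and $v$ do not depend on $s$. Splitting the integrals at $|t|=r/4vs$, we see that for every $\alpha<1$ both $\cJ A$ and $\cK A$ can be approximated in $X^r$ with error
\begin{equation}\label{eq:LRfilter}
C_\alpha\|A\|(1+\diam X)^n\exp(-(r/s)^\alpha).
\end{equation}

The next two lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:compare}
Let $\sH,\sH',\sF,\sF'$ lie in a fixed bounded subset of $\Dal$, and let $\sH,\sF$ have range $2s$. Let $\ell\ge s^4$, and suppose that $\sH'^Y=\sH^Y$ and $\sF'^Y=\sF^Y$ for all $Y$ meeting $B(x,\ell/2)$. Denote the filters of $\sH'$ by $\cJ',\cK'$. Then for even $A$ supported in $B(x,\ell/10)$,
\[
\|\cJ'A-\cJ A\|+\|\cK'A-\cK A\|+\|\cK'(\sF')(A)-\cK(\sF)(A)\|\le Ce^{-\ell^{1/5}}\|A\| .
\]
\end{lemma}

Suppose that $(\psi,\sH)$ satisfies \eqref{eq:gap} and that $V$ is almost local, even and anti-hermitian with $\|V\|\le\Delta/4$. Then $\sH-\ad V$ has a unique ground state in the GNS space of $\psi$. Its gap is at least $\Delta/2$, and its norm distance from $\psi$ is $O(\|V\|)$. We call it the \emph{perturbed ground state}.

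\begin{lemma}\label{lem:transport}
Let $(\psi_u,\sH_u)$, $u\in[0,1]$, satisfy \eqref{eq:gap}, and assume one of the following:
\begin{enumerate}[(a)]
\item $\psi_u=\psi$, and $\sH_u$ is affine in $u$;
\item $\psi_u=\psi\circ\alpha_u$ and $\sH_u=\alpha_u^{-1}\circ\sH\circ\alpha_u$, where $\alpha_u$ is generated by a smooth path in $\Dal$.
\end{enumerate}
Let $V_u$ be a smooth path of perturbations as above. Let $\varphi_u$ be the perturbed ground state of $\sH'_u=\sH_u-\ad V_u$, and let $\cJ'_u,\cK'_u$ be the filters of $\sH'_u$. Then for even almost local $A$,
\[
\frac{d}{du}\varphi_u(A)=\varphi_u\big(\cK'_u(\dot\sH'_u)(A)\big).
\]
\end{lemma}

\section{Chains and truncated Hamiltonians}\label{sec:chains}

In this section we attach an acyclic DGLA to a sequence of truncations of a gapped Hamiltonian. Everything here holds for both types of weights.

\subsection{Operator-valued chains}

We use a weighted form of the complex of \cite{KS22}. For $p\ge-1$, let $\fC_p$ be the space of families of brick components $a^Y_\bx$, skew-symmetric in $\bx\in\Lambda^{p+1}$, such that
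\[
\|a\|_\omega=\sup_{\bx,Y}\|a_\bx^Y\|\,\omega(\diam(\bx\cup Y))<\infty
\]
for all weights of the given type. For $p\ge0$ the sums $a_\bx=\sum_Ya^Y_\bx$ are observables, and $\fC_{-1}$ is a subspace of $\Dal$.

Write $a=\sum a_\bx\,e_{x_0}\wedge\dots\wedge e_{x_p}$, with one term for each simplex. Let $\partial$ be contraction with the constant function $1$. Let the bracket be the commutator combined with the exterior product. The component $[a^X_\bx,b^Y_\by]^Z$ vanishes unless $X$ meets $Y$ and $Z$ lies in the smallest brick containing both. In that case
\[
\diam(\bx\cup\by\cup X\cup Y\cup Z)\le\diam(\bx\cup X)+\diam(\by\cup Y).
\]
Sums over sites and bricks cost polynomial factors, which a change of weight absorbs. So both operations are continuous, and $\fC$ is a DGLA with $\fC_p$ in degree $p+1$.

Choose a site $x_Y$ in each brick $Y$ that contains one. The map
\[
h(a)=\sum_Y e_{x_Y}\wedge a^Y
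\]
is continuous, commutes with $G$, and satisfies $\partial h+h\partial=1$.

\subsection{Local ground states}

Let $\psi$ be gapped and $G$-invariant. Averaging \eqref{eq:gap} over $G$, we may take $\sH$ invariant, and then every $\sH^Y$ is invariant. A \emph{truncation} of $\sH$ is a sequence of derivations
\[
\sH_s^Y=\theta_s(\diam Y)\,\sH^Y,
\]
where $0\le\theta_s\le1$, $\theta_s=1$ on $[0,s]$, and $\theta_s=0$ on $(2s,\infty)$. Sequences are always indexed by all sufficiently large integers $s$. Write $\cJ_s,\cK_s$ for the filters of $\sH_s$. We do not claim that $\sH_s$ has a gapped state.

The quantity $\epsilon(s)=\sup_x\sum_{Y\ni x,\ \diam Y>s}\|\sH^Y\|$ is $O(s^{-\infty})$. Choose radii $\ell_s$ which grow faster than every power of $s$ and satisfy $\ell_s^n\epsilon(s)=O(s^{-\infty})$. For instance, $\ell_s=(\epsilon(s)+e^{-s})^{-1/2n}$ will do. For $x\in\Lambda$ put
\[
V^x_s=\sum_{Y\cap B(x,\ell_s)\ne\varnothing}(\sH-\sH_s)^Y .
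\]
Then $\|V_s^x\|=O(s^{-\infty})$ uniformly in $x$. Let $\psi^x_s$ be the perturbed ground state of $\sH-\ad V^x_s$, and write $|\cdot|_{x,s}$ for its seminorm. This Hamiltonian agrees with $\sH_s$ on all bricks meeting $B(x,\ell_s)$.

We borrow the following terms from Colombeau's theory of generalized functions.

\begin{definition}
In type $se$, a sequence of numbers is \emph{moderate} if it is $O(\exp(s^N))$ for some $N$, and \emph{negligible} if it is $O(\exp(-s^N))$ for all $N$. In type $al$, the corresponding bounds are $O(s^N)$ and $O(s^{-N})$. A sequence of chains is moderate, or negligible, if each of its norms is.
\end{definition}

Such bounds are always understood to be uniform in sites and simplices. We will use three facts repeatedly.
\begin{enumerate}[(F1)]
\item A moderate sequence of scalar chains with negligible supremum is negligible, because $\|c\|_\omega^2\le\|c\|_{\omega^2}\sup|c|$. The same interpolation lets us sum negligible errors over the sites of a moderate chain.
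\item If $a$ is moderate and $x\in\bx$, the brick components of $a_{s,\bx}$ not contained in $B(x,\ell_s/10)$ have a negligible sum of norms. If $\diam\bx>\ell_s/10$, the same is true of all its components. The reason is that $1/\omega(\ell_s/10)$ is negligible.
\item The maps $\cJ_s$ and $\cK_s$ commute with $\partial$ and $G$ and preserve moderate sequences. This follows from \eqref{eq:LRfilter}. In type $se$ one uses that for $\alpha'<\alpha$ there is $N$ with $r^{\alpha'}\le(r/s)^\alpha+s^N$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Let $a$ be a moderate sequence in $\fC_p$, $p\ge0$. Let $x\in\bx$ and $A=a_{s,\bx}$. Up to negligible errors:
\begin{enumerate}[i)]
\item $\psi_s^x(A)=\psi_s^y(A)$ and $|A|_{x,s}=|A|_{y,s}$ whenever $d(x,y)\le\ell_s/2$, and these numbers do not depend on the choice of the radii;
\item $|\cJ_sA|_{x,s}=0$ and $|\cK_sA|_{x,s}\le\|\widetilde w\|_1|A|_{x,s}$.
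\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) we may assume that $A$ is supported in $B(x,\ell_s/10)$. Note that $\exp(-\ell_s^{1/5})$ is negligible.

For i), interpolate linearly between $V^x_s$ and $V^y_s$. Their difference has no component meeting $B(x,\ell_s/2)$. Apply Lemma \ref{lem:transport}, and then Lemma \ref{lem:compare} with $\sF=0$. They show that the expectations of $A$ and $A^*A$ have negligible derivatives. The same argument, with the smaller radius, compares two choices of radii.

For ii), apply \eqref{eq:filter} to $\sH-\ad V^x_s$ and use Lemma \ref{lem:compare}.
\end{proof}

\subsection{The DGLA of a truncation}

For $p\ge0$, let $\fM_p$ be the space of moderate sequences $a$ in $\fC_p$ such that $|a_{s,\bx}|_{x,s}$ is negligible for $x\in\bx$. Put $\fM_{-1}=\partial\fM_0$. For a moderate sequence $a$ in $\fC_p$, $p\ge0$, define a moderate sequence of real chains by
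\[
\EE(a)_{s,\bx}=\frac{\sqrt{-1}}{p+1}\sum_{x\in\bx}\psi^x_s(a_{s,\bx}).
\]

\begin{prop}\label{prop:acyclic}
$\fM$ is a DGLA with an action of $G$, and it contains the generators $\sQ$. There is a $G$-equivariant linear map $h^\psi:\fM_p\to\fM_{p+1}$ with $\partial h^\psi a=a$ for every cycle $a$. In chain degrees $p\ge0$ and up to negligible sequences, $\EE$ commutes with $\partial$ and vanishes on brackets of elements of $\fM$.
\end{prop}

\begin{proof}
The states $\psi_s^x$ are invariant, so $G$ acts. By (F1), $\partial$ preserves $\fM$.

A component of a bracket is a sum of commutators $[a_{s,\bx},b_{s,\by}]$. By (F2), such a commutator is negligible unless $\diam(\bx\cup\by)\le\ell_s/2$. In that case Lemma \ref{lem:local} i) lets us use the same state $\psi^x_s$ for both factors, for any $x\in\bx\cup\by$. Now \eqref{eq:comm} and (F1) show that $\fM$ is closed under brackets and that $\EE$ is negligible on them. For two elements of degree $-1$, use $[\partial a,\partial b]=\partial[\partial a,b]$. Lemma \ref{lem:local} i), (F1) and (F2) also show that $\EE$ commutes with $\partial$ up to negligible sequences.

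By (F3) and Lemma \ref{lem:local} ii), $\cJ_s$ maps all moderate sequences of chain degree $p\ge0$ into $\fM$, and $\cK_s$ preserves $\fM$. Since $\cJ_s$ fixes $\sQ$ and $\sH_s$, we have $\sQ=\partial\cJ_sh\sQ$ and $\sH_s=\partial\cJ_sh\sH_s$. In particular $\sQ$ lies in $\fM$. Put
\[
h^\psi a=\cJ_s h a+\cK_s[\cJ_sh\sH_s,a].
\]
This is equivariant and takes values in $\fM$. If $\partial a=0$, then $\partial h^\psi a=\cJ_sa+\cK_s[\sH_s,a]=a$ by \eqref{eq:JK}.
\end{proof}

\section{Topological invariants on an arbitrary lattice}\label{sec:invariants}

In this section we construct $\nu^k_\psi$ as a limit over truncations. We then specialize to the Hall conductance and to chimney lattices.

\subsection{Construction of the invariants}

By Proposition \ref{prop:acyclic}, the DGLA $\big(\fM\otimes\prod_{j\ge1}\Sym^j(\fg^*[-2])\big)^G$ is acyclic in each polynomial degree. It contains $\sQ$ as a central cycle of degree $-2$. For such a DGLA, it is proved in \cite[Appendix B]{AKY} that the twisted Maurer--Cartan (MC) equation
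\[
\partial\sm+\tfrac12[\sm,\sm]=\sQ
\]
has a solution of degree $-1$, and that any two solutions are gauge equivalent. In particular, in each polynomial degree two solutions differ by a boundary plus a finite sum of brackets. The proof is purely algebraic.

A solution has components $\sm^k\in(\fM_{2k}\otimes\Sym^{k+1}\fg^*)^G$, $k\ge0$. One solution is given by
\begin{equation}\label{eq:recursion}
\sm^0=\cJ_sh\sQ,\qquad \sm^k=-\tfrac12\,h^\psi\sum_{i+j=k-1}[\sm^i,\sm^j].
\end{equation}
These formulas do not involve the weights, so this solution belongs to both types.

Fix $k\ge1$ and put $c=\EE(\sm^k)$. Write $c\sim c'$ if $c-c'$ is a sequence of boundaries plus a negligible sequence. By Proposition \ref{prop:acyclic}, $\partial c$ is negligible, and $c$ is independent of $\sm$ up to $\sim$.

\begin{prop}\label{prop:paths}
In type $se$, the $\sim$-class of $c$ does not depend on the truncation or on the invariant Hamiltonian. It is constant along smooth paths of $G$-invariant gapped states.
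\end{prop}

\begin{proof}
Join two cutoffs $\theta_s$, or two Hamiltonians, by a linear path. Along a smooth path of states, conjugate the Hamiltonian. In each case we get a path as in Lemma \ref{lem:transport}, with truncations $\sH_{s,u}$ such that $\sH_{s,u}$ and $\dot\sH_{s,u}$ are bounded in $\Dal$. Choose the radii independently of $u$.

Let $\sD_{s,u}=\cK_{s,u}(\dot\sH_{s,u})$. Define automorphisms by $\dot\gamma_{s,u}=\gamma_{s,u}\circ\sD_{s,u}$ and $\gamma_{s,0}=1$. They commute with $G$, so they fix $\sQ$.

We claim that they preserve moderate sequences. For $\alpha<1$ let $F(r)=(1+r)^{-n-1}\exp(-(r/s)^\alpha)$. By \eqref{eq:LRfilter} with a larger exponent,
\[
\sum_{Y\ni x,y}\|\sD_{s,u}^Y\|\le s^NF(d(x,y))
\]
for some $N$. The convolution constant of $F$ is bounded in $s$. By the Lieb--Robinson bound for time-dependent interactions \cite{NSY}, if $A$ is even and supported in a brick $X$, then $\gamma_{s,u}^{\pm1}(A)$ can be approximated in $X^r$ with error
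\[
C\|A\|(1+\diam X)^n\exp\big(Cs^N-(r/s)^\alpha\big).
\]
The claim follows as in (F3), uniformly in $u$.

Let $A$ be $a_{s,\bx}$ or $a_{s,\bx}^*a_{s,\bx}$, where $a$ is moderate, and let $x\in\bx$. Let $\sD^x_{s,u}$ be the derivation that Lemma \ref{lem:transport} provides for $\psi^x_{s,u}$. Then
\[
\frac{d}{du}\psi^x_{s,u}(\gamma_{s,u}^{-1}A)=\psi^x_{s,u}\big((\sD^x_{s,u}-\sD_{s,u})(\gamma_{s,u}^{-1}A)\big).
\]
The brick components of $\gamma_{s,u}^{-1}A$ inside $B(x,\ell_s/10)$ contribute negligibly, by Lemma \ref{lem:compare}. So do the others, by (F2), since both derivations are bounded in $\Dal$.

Hence $\gamma_{s,1}$ maps the DGLA $\fM$ at $u=1$ to the one at $u=0$, and it intertwines the two maps $\EE$ up to negligible sequences. It takes MC elements to MC elements, which proves the proposition.
\end{proof}

Let $\sH_s$ be the sharp truncation at range $s$. The shifted sequence $\sH_{s+1}$ is also a truncation, and $(\sm_{s+1})_s$ is an MC element for it. Proposition \ref{prop:paths} therefore gives
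\[
c_{s+1}-c_s=\partial b_s+r_s
\]
with $r_s$ negligible, hence summable in every norm. So the classes $[c_s]$ converge in the quotient of $C_{2k}(\Lambda)\otimes\Sym^{k+1}(\fg^*)^G$ by the closure of the boundaries. The limit is the class of a cycle, since $\partial c_s\to0$. We define, in type $se$,
\[
\nu^k_\psi=\lim_{s\to\infty}[c_s].
\]

Call a $G$-invariant MC element of the complex $\fC$ of type $al$ \emph{exact} if its components preserve $\psi$. Exact elements exist \cite{KS22}: use \eqref{eq:recursion} with $\sH$ in place of $\sH_s$.

\begin{lemma}\label{lem:exact}
If $\sm_\infty$ is an exact MC element, the image of $\nu^k_\psi$ in $H^{al}_{2k}$ is the class of $\sqrt{-1}\,\psi(\sm_\infty^k)$.
\end{lemma}

\begin{proof}
In type $al$ the norms $\|\psi^x_s-\psi\|$ are negligible. So the constant sequence $\sm_\infty$ is an MC element in $\fM$, and $\EE(\sm^k_\infty)\sim\sqrt{-1}\,\psi(\sm_\infty^k)$. The solution \eqref{eq:recursion} is another MC element of type $al$, and the two give equivalent sequences.
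\end{proof}

\begin{definition}\label{def:gauge}
The symmetry of $\psi$ can be \emph{gauged uniformly} if there is a linear map $\widetilde\sq$ from $\fg$ to the space $\fC_0$ of type $al$ whose components preserve $\psi$, such that $\partial\widetilde\sq=\sQ$ and $[\widetilde\sq_x(\xi),\widetilde\sq_y(\eta)]=\delta_{xy}\widetilde\sq_x([\xi,\eta])$.
\end{definition}

This is the notion of gauging in \cite{AKY}, with the localization required to be uniform in the site.

\begin{proof}[Proof of Theorem \ref{thm:main}]
i) Equivalent sequences have the same limit class, so the first two assertions follow from Proposition \ref{prop:paths}. When trivial sites are added, an MC element extends by zero.

ii) Let $\beta$ be a \v{C}ech $(2k-1)$-cocycle of $\widehat W$ for a semilinear cover $\{U_i\}$ of $W$. As in \cite{AKY}, extend it by zero to tuples with bounded meet. Its simplicial coboundary $\partial^*\beta$ is then supported on tuples with bounded meet. For $x\in\Lambda$, let $\iota(x)$ label a nearest member of the cover. The distance from $x$ to $U_{\iota(x)}$ is bounded.

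The substitution $e_x\mapsto e_{\iota(x)}$ respects $\partial$ and the bracket. It turns an exact MC element $\sm_\infty$ into an element $\mathsf p$ whose component $\mathsf p_{i_0\dots i_p}$ preserves $\psi$ and is localized near each $U_{i_j}$, hence near their meet. So $\mathsf p$ is an MC element of the \v{C}ech DGLA of \cite{AKY}. By definition, the invariant \eqref{eq:AKY} is $\sqrt{-1}\,\psi(\langle[\mathsf p,\mathsf p],\beta\rangle)$. In this degree $[\mathsf p,\mathsf p]=-2\partial\mathsf p$. Hence the invariant is
\[
\big\langle\sqrt{-1}\,\psi(\sm^k_\infty),\widetilde\beta\big\rangle,
\]
where $\widetilde\beta$ is $\iota^*\partial^*\beta$ times a constant depending only on $k$.

Thickenings of semilinear sets are transverse \cite[Section 4.2]{AKY}, so $\widetilde\beta_\bx\ne0$ implies $|x_0|\le C(1+\diam\bx)$. Thus the bounded cocycle $\widetilde\beta$ is tempered, and Lemma \ref{lem:exact} finishes the argument.

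iii) Passing to the identity component of $G$ does not change the class. Summing the commutation relation over $x$ shows that $\widetilde\sq$ is equivariant for this component. So $\widetilde\sq$ is an exact MC element with $\sm^k=0$ for $k\ge1$. Apply Lemma \ref{lem:exact}.
\end{proof}

\begin{example}\label{ex:forms}
Let $\eta$ be a bounded closed $2k$-form on $\RR^n$. Suppose that $d(z,\Lambda)\ge(\log|z|)^{1+\epsilon}$ for all large $z$ in its support. Integration over affine simplices defines a cocycle on $\Lambda$. A simplex of diameter at most $r$ on which it is nonzero lies within $C+r+\exp(r^{1/(1+\epsilon)})$ of the origin. So the cocycle is admissible and yields an invariant with values in $\Sym^{k+1}(\fg^*)^G$.
\end{example}

\subsection{The Hall conductance}

Let $G=U(1)$ and $\Lambda\subset\RR^3$. For $z\in(\ZZ+\frac12)^2$, let $f$ and $g$ be the indicator functions of $\{x_1>z_1\}$ and $\{x_2>z_2\}$. The \emph{Hall cocycle} is
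\[
\beta^z(y_0,y_1,y_2)=\det\big(1,\ f(y_i),\ g(y_i)\big)_{i=0,1,2}.
\]
It vanishes on a triangle of diameter $r$ unless the vertices lie within distance $r$ of the vertical axis through $z$. So it is tempered if $\Lambda\subset W_0$. It is admissible if $\Lambda$ recedes from the axis like $(\log|x_3|)^{1+\epsilon}$.

The pairing of $\beta^z$ with a cycle does not depend on $z$. Indeed, replacing $f$ by a translate $f'$ changes $\beta^z$ by a multiple of the coboundary of
\[
(x,y)\mapsto\big((f'-f)(x)+(f'-f)(y)\big)\big(g(y)-g(x)\big),
\]
and this cochain is supported near the axis in the same sense. The same holds for $g$.

We define the Hall conductance $\sigma_H(\psi)$ to be a fixed multiple of $\langle\nu^1_\psi,\beta^z\rangle$. The multiple is chosen so that $\sigma_H=1$ for the filled lowest Hofstadter band on $\ZZ^2$ at flux $2\pi/3$, which has Chern number one for a suitable orientation \cite{TKNN}. For $\Lambda\subset W_0$ this is the invariant \eqref{eq:AKY}. To see this, cover $W_0$ by its parts over the four quadrants. Up to a factor and the coboundary of a tempered cochain, $\beta^z$ is then the cocycle $\widetilde\beta$ attached above to the generator of $H^1(\widehat W_0,\RR)$.

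We will need the local computability of $\sigma_H$. In the plane it goes back to \cite{KS20}.

\begin{lemma}\label{lem:Halllocal}
Let $\psi,\psi'$ be gapped $U(1)$-invariant states on lattices in $W_0$ which have the same sites, on-site spaces and charges in $\{x_1<0\}$. Suppose that for each $r$ the restrictions of $\psi-\psi'$ to $B((z,0),r)$ tend to zero in norm as $z_1\to-\infty$ with $z_2$ fixed. Then $\sigma_H(\psi)=\sigma_H(\psi')$.
\end{lemma}

\begin{proof}
Let $\sm_\infty$ be exact for $\psi$, and put $\bar\sq=\sm_\infty^0$. For a $0$-chain $a$ write $a(f)=\sum_xf(x)a_x$. The MC equation gives $[\bar\sq(f),\bar\sq(g)]=-\frac16\langle\sm^1_\infty,\beta^z\rangle$.

We have $\sq-\bar\sq=\partial b$ for an invariant $1$-chain $b$. So the derivation
\[
\sK_f:=\sq(f)-\bar\sq(f)=\tfrac12\sum_{x,y}(f(y)-f(x))\,b_{xy}
\]
is localized near the plane $x_1=z_1$, and similarly for $\sK_g$. Since $\sq(f)$ and $\sq(g)$ commute,
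\[
[\bar\sq(f),\bar\sq(g)]=-[\bar\sq(f),\sK_g]-[\sK_f,\bar\sq(g)]-[\sK_f,\sK_g].
\]
Because $\sQ(b_{xy})=0$, the first two terms are absolutely convergent sums over $x,y$. Each summand has zero expectation, as $\bar\sq$ preserves $\psi$. Hence $\sigma_H(\psi)$ is a universal multiple of $\psi([\sK_f,\sK_g])$. Define $\sK'_f,\sK'_g$ for $\psi'$ in the same way.

Let a superscript $r$ denote the sum of the brick components inside $B((z,0),r)$. In a commutator of an $f$-term with a $g$-term, either factor can be truncated in this way at a cost $O(r^{-\infty})$, uniformly for $z_1<0$. Also $\psi([\sK_f,A])=\psi([\sq(f),A])$ for local $A$, and likewise for $g$ and for $\psi'$. So, with errors that vanish when first $z_1\to-\infty$ and then $r\to\infty$,
\begin{align*}
\psi([\sK_f,\sK_g])&\approx\psi([\sq(f),\sK_g^r])\approx\psi'([\sq(f),\sK_g^r])\approx\psi'([\sK_f'^{\,r},\sK_g^r])\\
&\approx\psi([\sK_f'^{\,r},\sK_g^r])\approx\psi([\sK_f'^{\,r},\sq(g)])\approx\psi'([\sK_f'^{\,r},\sq(g)])\approx\psi'([\sK'_f,\sK'_g]).\qedhere
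\end{align*}
\end{proof}

\begin{example}\label{ex:stack}
Put the Hofstadter state on every horizontal layer of $\ZZ^3$. The invariant \eqref{eq:AKY} vanishes, because $S^2$ has no odd cohomology. Let $\beta_N$ be the restriction of $\beta^z$ to triangles in $\{1\le x_3\le N\}$, and let $\Phi(c)$ be a Banach limit of $\langle c,\beta_N\rangle/N$. Then $\Phi$ is continuous on chains of type $al$.

The coboundary of $\beta_N$ vanishes on a simplex of diameter $r$ unless that simplex lies within distance $r$ of $(z,1)$ or $(z,N)$. So $\Phi$ vanishes on boundaries. The sum of the MC elements of the layers is exact, and Lemma \ref{lem:exact} gives $\Phi(\nu^1_\psi)\ne0$. In particular, this symmetry cannot be gauged uniformly.
\end{example}

\subsection{Chimney lattices}

\begin{proof}[Proof of Theorem \ref{thm:chimney} i) and of Corollary \ref{cor:sharp}]
Place $z$ as close as possible to the center of the $t$-th square. A triangle in the support of $\beta^z$ then has diameter $r\ge R_t/2-1$. Any other chimney within distance $r$ of the axis has height at most $r$. So there are at most $CL_tr^9$ such triangles of diameter $r$. For every $2$-cycle $c$ and every $t$ we obtain
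\begin{equation}\label{eq:chimney}
|\langle c,\beta^z\rangle|\le CL_t\sum_{r\ge R_t/2-1}r^9\sup_{\diam\bx=r}|c_\bx| ,
\end{equation}
and the left side does not depend on $t$. For Theorem \ref{thm:chimney} i), let $c$ represent $\nu^1_\psi$, use a weight with exponent larger than $\alpha$, and let $t\to\infty$ along the given subsequence.

For the corollary take $R_1$ large and $L_t=\lceil e^{6R_t}\rceil$. Take the state of Theorem \ref{thm:chimney} ii), and dilate the lattice by the factor $13$. A cycle which is $O(e^{-\diam\bx})$ after dilation is $O(e^{-13r})$ in \eqref{eq:chimney}, so the right side tends to zero. A coarse cycle is supported on triangles of bounded diameter, so for large $t$ its support misses that of $\beta^z$.
\end{proof}

\begin{remark}
The class in $H^{al}_2$ is not enough for Theorem \ref{thm:chimney} i). Cap the $t$-th chimney by a fan of triangles, and average the resulting fundamental cycle over the height of the cap. The large triangles get coefficients $1/L_t$. If $L_t=\lceil e^{\sqrt{R_t}}\rceil$, this is a cycle of type $al$ on which the Hall cocycle does not vanish.
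\end{remark}

\section{A quantum Hall state on a plane with chimneys}\label{sec:example}

In this section we prove Theorem \ref{thm:chimney} ii). As a fermion climbs a chimney, we lower its electric charge from $1$ to $0$ in $q$ equal steps. A $\ZZ_q$ gauge field reconciles these fractional values with integer on-site charges. The charge lost at each step is stored in the gauge field along a ring of edges. To store it with a gap we use fluctuations that vary geometrically around the ring, and this is where the exponential height comes from.

All constants below are independent of $t$, and $R_1$ is assumed large.

\subsection{The fermions}

Glue two copies of the chimney surface, called \emph{upper} and \emph{lower}, along the rims of all the chimneys. The result $\Sigma$ is an oriented surface tiled by unit squares. It is flat except at the bottom corners of the chimneys, where five squares meet. We put one fermionic mode at each vertex of $\Sigma$. Projection to $\Lambda$ is at most two-to-one and does not increase distances, so it suffices to check locality on $\Sigma$.

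On any such surface, let $H$ be the magnetic adjacency operator with flux $2\pi/3$ per square. Suppose that every ball of radius $\varrho$ is isomorphic to a ball in $\ZZ^2$ or in the cone made of five quadrants. A slowly varying partition $\sum\chi_a^2=1$ subordinate to such balls gives
\[
\sum_a\|(H-\mu)\chi_a\xi\|^2\le2\|(H-\mu)\xi\|^2+C\varrho^{-2}\|\xi\|^2 .
\]
Used far from the apex, this shows that the cone has no essential spectrum in the lowest gap of the planar operator. Fix $\mu$ in that gap which is not an eigenvalue for the cone. For large $\varrho$, the same inequality then keeps $\mu$ at a fixed distance from the spectrum.

This applies to $\Sigma$ and to wide flat cylinders. By the Combes--Thomas estimate, their Fermi projections $1_{H<\mu}$ have uniformly exponentially decaying kernels. If two such operators agree on a region, the kernels agree up to an error exponentially small in the distance to its boundary. Let $P^0$ be the Fermi projection on $\Sigma$.

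For a chimney with parameters $R$ and $L$, put
\[
D=2\lceil e^{\sqrt R}\rceil,\qquad q=\lfloor L/D\rfloor-1 .
\]
Then $D\ge20R$, $q\ge e^{5R}$ and $q>\max(2^{8R+2},8RD)$. We mark the following sets on the upper copy of the chimney.
\begin{itemize}
\item \emph{Ring} $j$, for $1\le j\le q$, consists of the vertical edges from height $jD$ to height $jD+1$. The rings divide the vertices into \emph{segments} $S_0,\dots,S_q$, numbered from below.
\item \emph{Cut} $j$, for $0\le j\le q$, is the horizontal circle at height $(j+\frac12)D+\frac12$. Its \emph{window} is the set of vertices within distance $R$ of it. This window lies in $S_j$.
\end{itemize}
The cuts divide $\Sigma$ into \emph{regions}. For each ring there is a finite region $(t,j)$ containing it. There are also two infinite regions $+$ and $-$, which contain the upper and the lower plane.

We first modify $P^0$ so that it decouples exactly along the cuts.

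\begin{lemma}\label{lem:cut}
There are a projection $P$ on $\ell^2(\Sigma)$ and mutually orthogonal projections $E_a$, indexed by the regions and with sum $1$, such that:
\begin{enumerate}[i)]
\item $E_a$ commutes with the indicator of each window, equals the indicator of $a$ outside the windows, and vanishes on the windows not meeting $a$;
\item $[P,E_a]=0$ and $|P_{xy}|\le Ce^{-c\,d(x,y)}$;
\item $(P-P^0)_{xy}\to0$ as the distance from $x$ to the cuts tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend a neighborhood of a cut to an infinite flat cylinder with Fermi projection $P'$. Let $\chi$ be the indicator of the half below the cut. The operator $T=P'\chi P'+(1-P')\chi(1-P')$ commutes with $P'$, and the kernel of $T-\chi$ decays exponentially away from the cut. So $T$ is within $Ce^{-cR}$ of $T_0\oplus\chi$, where $T_0$ is the compression of $T$ to the window.

The matrix $T_0$ has $O(R^2)$ eigenvalues. Hence some interval of length $cR^{-2}$ in $[\frac13,\frac23]$ contains none of them. Let $\pi$ be the spectral projection of $T_0$ above this interval. The Riesz formula gives $\|[\pi\oplus\chi,P']\|\le CR^4e^{-cR}$. On each window, assign $\pi$ to the region below the cut and $1-\pi$ to the region above it. This defines the $E_a$, and i) holds.

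Consider the self-adjoint operator
\[
Z=P^0-\sum_aE_aP^0E_a=\sum_a[P^0,E_a]E_a .
\]
If $x$ is within $2R_t$ of a cut on chimney $t$, comparison with the cylinder gives $\|Z\delta_x\|\le Ce^{-cR_t}$. For other $x$, the norm $\|Z\delta_x\|$ is exponentially small in the distance from $x$ to the windows. Moreover $|Z_{xy}|\le Ce^{-c\,d(x,y)+C(R_x+R_y)}$, where $R_x=R_t$ on the windows of chimney $t$ and $R_x=0$ elsewhere. A weighted geometric mean of this bound and the bounds on $\|Z\delta_x\|$ and $\|Z\delta_y\|$ gives
\[
|Z_{xy}|\le C\exp\big(-c'(R_1+d(x,\mathrm{cuts})+d(x,y))\big).
\]
So for large $R_1$, $Z$ is small in a Banach algebra of kernels with exponentially weighted row and column sums. Let $P$ be the spectral projection of $P^0-Z$ above $\frac12$. It commutes with the $E_a$. The Neumann series for the resolvent in this algebra gives the rest of ii), and iii).
\end{proof}

Let $\phi$ be the Fock state in which the range of $P$ is filled. Write $N(E)$ for the second quantization of $E$, and $N_x$ for the occupation number at $x$. The operators
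\[
h_x=c^*((1-P)\delta_x)\,c((1-P)\delta_x)+c(P\delta_x)\,c^*(P\delta_x)
\]
sum to the number of particles and holes in the GNS space of $\phi$.

Put $N'_j=N(E_{t,j})-\rank(PE_{t,j})$. This operator annihilates the vacuum. Put $C_j=N(E_{t,j}1_{S_{j-1}})$. It counts the fermions of region $(t,j)$ below ring $j$, and $0\le C_j\le4RD$. Choose integers $\rho_x$ whose sum over $S_j$ is $\rank(PE_{t,j})$, for $1\le j<q$. Then
\begin{equation}\label{eq:count}
\sum_{x\in S_j}(N_x-\rho_x)=N'_j-C_j+C_{j+1},\qquad 1\le j<q .
\end{equation}

\subsection{The gauge field}

Fix a chimney. Let $\cG$ be the graph obtained from its upper copy by collapsing $S_0$ to a vertex $\bot$ and $S_q$ to a vertex $\top$, and deleting the edges inside these two segments. Orient the edges, with ring edges pointing up. Each edge $e$ carries the even space $\CC[\ZZ_q]$, with a variable $I_e\in\ZZ_q$ and a shift $X_e$ which raises it by one. We write $\dv I$ for the net outflow of $I$.

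Let $l=4R$, and number the edges of each ring consecutively as $e_0,\dots,e_{l-1}$. Put
\[
b_i=\sum_{i'\ge i}I_{e_{i'}},\qquad m_i=2^{2l-i}.
\]
We write $M_j$ for the total flow $b_0$ through ring $j$.

Let $d$ be a $\ZZ_q$-valued function on the vertices of $\cG$ with sum zero. Let $|d\rangle$ be the normalized uniform superposition of all $I$ such that $\dv I=d$ and, on every ring, $b_i\in[0,m_i)$ for $1\le i<l$. Let $\cF$ be the span of the vectors $|d\rangle$, and $\Pi_\cF$ the projection onto it.

\begin{lemma}\label{lem:gauge}
\begin{enumerate}[i)]
\item There is a sum $H_\cG$ of positive, uniformly almost local terms, boundedly many per site, such that $H_\cG\cF=0$ and $H_\cG\ge1-\Pi_\cF$.
\item For each edge $e$ there is a unitary $Y_e$, uniformly almost local at $e$, such that $Y_e|d\rangle=|d+\dv e\rangle$. If $e$ lies in a segment or is the edge $e_0$ of a ring, one can take $Y_e=X_e$, and this operator commutes with $H_\cG$.
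\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i<l$, let $\widehat X_i$ be the shift around the face between $e_{i-1}$ and $e_i$ which raises $I_{e_i}$. It raises $b_i$ and fixes the other $b_{i'}$. So the pairs $(b_i,\widehat X_i)$ generate commuting copies of the $q\times q$ matrices. In the $i$-th copy, let $p_i$ be the projection onto the normalized indicator $f_i$ of $[0,m_i)$.

The cycle space of $\cG$ is the direct sum of the cycle spaces of the segments and of the span of these faces. Hence $\cF$ consists of the vectors fixed by all the $p_i$ and by all shifts along cycles inside segments.

i) In each segment, include the projection onto the non-invariant vectors for each square with coefficient $1$, and for each of the $D$ horizontal circles with coefficient $1/D$. These projections commute. If all squares act trivially, all circles act in the same way. So the sum is at least $1$ on the complement of the invariant vectors. The circle terms have diameter $O(R)$ and norm at most $e^{-\sqrt R}$, so they are uniformly almost local.

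The projections $p_i$ are not uniformly almost local, and we replace them as follows. Let $I'_i$ equal $I_{e_i}$ if $I_{e_i}\in[-m_i,m_i]$, and $0$ otherwise. Define $\widetilde p_i$ like $p_i$, with $I_{e_i}+\sum_{i'>i}I'_{i'}$ in place of $b_i$. Dropping the terms with $i'>i+r$ translates $f_i$ by at most $2^{-r}m_i$, and so changes $\widetilde p_i$ by at most $2^{(1-r)/2}$ in norm. Thus $\widetilde p_i$ is uniformly almost local at $e_i$.

Let $\chi_i$ be the projection onto the configurations with $I'_{i'}=I_{e_{i'}}$ for all $i'>i$. It commutes with $p_i$ and $\widetilde p_i$, and $\chi_i\widetilde p_i=\chi_ip_i$. Also $\chi_i\ge p_{i+1}\cdots p_{l-1}$, because $I_{e_{i'}}=b_{i'}-b_{i'+1}$. Therefore
\[
\sum_{i=1}^{l-1}(1-\widetilde p_i)\ \ge\ \sum_{i=1}^{l-1}(1-p_i)\,p_{i+1}\cdots p_{l-1}\ =\ 1-p_1\cdots p_{l-1},
\]
and each term on the left annihilates $\cF$. Adding these terms for all rings gives $H_\cG$.

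ii) The shifts on segment edges and on $e_0$ do not change any $I_{e_i}$ with $i\ge1$, which proves the last assertion. For $i\ge1$, the shift $X_{e_i}$ is the product of $\widehat X_1\cdots\widehat X_i$ and the shift along a path with the same endpoints as $e_i$ that crosses the ring at $e_0$.

The first factor moves $f_1\otimes\dots\otimes f_{l-1}$ by at most $\sum_{i'}(2/m_{i'})^{1/2}\le C2^{-l/2}$. A plane rotation $O$ in the algebra generated by the pairs $(b_{i'},\widehat X_{i'})$ moves it back, and $\|O-1\|\le C2^{-l/2}$. Put $Y_{e_i}=OX_{e_i}$. Since $O$ is supported in a set of diameter $O(l)$, this unitary is uniformly almost local.
\end{proof}

\subsection{The state and its gap}

Choose a spanning tree of $\cG$ made of the edges $e_0$ and of spanning trees of the segments. For a vertex $v$, let $X^v$ be the shift along the tree path from $v$ to $\top$. Define the local unitary
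\[
U_t=(X^\bot)^{C_1}\prod_{x\in S_1\cup\dots\cup S_{q-1}}(X^x)^{N_x-\rho_x}.
\]
These unitaries have disjoint supports for different $t$. So $\vartheta(A)=U^*AU$, with $U=\prod_tU_t$, is an automorphism of the algebra of local observables. Let $\Psi_0$ be the product of $\phi$ and of the states $|0\rangle\in\cF$ of all chimneys, let $\Omega$ be its GNS vector, and put
\[
\Psi=\Psi_0\circ\vartheta .
\]
Equation \eqref{eq:count} gives, modulo $q$,
\begin{equation}\label{eq:M}
\vartheta(M_j)=M_j+C_j+\sum_{j'<j}N'_{j'} .
\end{equation}

The automorphism $\vartheta$ is not uniformly local, so the next statement needs a proof.

\begin{prop}\label{prop:gapped}
The state $\Psi$ is gapped.
\end{prop}

\begin{proof}
We list four families of positive, even, uniformly almost local terms and compute their images under $\vartheta$. In the GNS space of $\Psi_0$, let $\Pi$ be the projection onto the vectors whose gauge field lies in $\cF$ on every chimney. All the images commute with $\Pi$.

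\emph{Gauge field terms.} Include $H_\cG$ for each chimney. By Lemma \ref{lem:gauge} it is fixed by $\vartheta$, and the sum over chimneys is at least $1-\Pi$.

\emph{Gauss laws.} For $x\in S_1\cup\dots\cup S_{q-1}$, include the projection $1[\dv I(x)\not\equiv N_x-\rho_x]$. Its image is $1[\dv I(x)\not\equiv0]$.

\emph{Fermion terms.} For $y\in\Sigma$ put $v(y)=y$ on $S_1,\dots,S_{q-1}$. Put $v(y)=\bot$ on the upper plane and on the segments $S_0$, and $v(y)=\top$ elsewhere. Let $\xi$ be $P\delta_x$ or $(1-P)\delta_x$. By Lemma \ref{lem:cut}, $\xi$ lies in the range of one $E_a$, or in the sum of the ranges of two adjacent ones if $x$ is in a window. So for $y$ in its support, either $v(y)=v(x)$ or both points lie on the same chimney. Define
\[
\widetilde c^{\,*}(\xi)=\sum_y\xi(y)\,c_y^*\,Y^{y,x},
\]
where $Y^{y,x}$ is the product of the $Y_e^{\pm1}$ along a shortest path from $v(y)$ to $v(x)$ in $\cG$. This path has length $O(d(x,y))$ and stays within distance $O(d(x,y))$ of $x$. Hence $\widetilde c^{\,*}(\xi)$ is uniformly almost local at $x$. Include the term $\widetilde h_x$ obtained from $h_x$ by replacing $c$ with $\widetilde c$.

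On $\cF$ we have $Y^{y,x}=X^{v(y)}(X^{v(x)})^*$. The automorphism $\vartheta$ multiplies a creation operator located at $v$ by $(X^v)^*$, except that it fixes the modes in the range of $E_+$. So on the range of $\Pi$,
\[
\vartheta(\widetilde c^{\,*}(\xi))=\big(c^*((1-E_+)\xi)+c^*(E_+\xi)\,X^\bot\big)\,(X^{v(x)})^* .
\]
If $x$ lies in region $\pm$ outside the windows, this is to be read as $c^*(\xi)$.

It follows that $\vartheta(\widetilde h_x)=h_x$ on the range of $\Pi$, unless $x$ lies in the window of a cut $0$. For such $x$, the cross terms between $E_+$ and $1-E_+$ acquire factors $(X^\bot)^{\pm1}$. These cross terms cancel in the sum over the window, because $E_+$ commutes with $P$ and with the indicator of the window. Thus $\sum_x\vartheta(\widetilde h_x)=\sum_xh_x$ on the range of $\Pi$.

\emph{Weak terms.} The operator $\vartheta^{-1}(C_j)$ is supported in $S_{j-1}$, by the choice of the tree. For $1\le j\le q$ include
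\[
\tfrac1q\,1[M_j\not\equiv\vartheta^{-1}(C_j)].
\]
This term has diameter $O(D)$, and $q$ grows faster than every power of $D$. So these terms are uniformly almost local. Their images are computed from \eqref{eq:M}.

On the range of $1-\Pi$ the sum of all the images is at least $1$. On the range of $\Pi$ it equals
\[
\sum_x1[\dv I(x)\not\equiv0]+\sum_xh_x+\sum_t\frac1{q_t}\sum_{j=1}^{q_t}1\Big[M_j+\sum_{j'<j}N'_{j'}\not\equiv0\Big].
\]
The three sums commute, and the first two have integer spectrum. Where the first two vanish, the fermions are in the vacuum and $M_j=\dv I(\bot)$ for all $j$. There the third sum counts the chimneys with $\dv I(\bot)\ne0$.

So the total annihilates $\Omega$ and is at least $1$ on its orthogonal complement. The terms are positive, so each of them annihilates $\Omega$. This is \eqref{eq:gap} with $\Delta=1$, for $\sqrt{-1}$ times the commutator with the sum of all the terms.
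\end{proof}

\subsection{The symmetry}

Define $\lambda:\Sigma\to[0,1]$ to be $1$ on the upper plane, $\lambda_j=1-j/q$ on $S_j$, and $0$ on the lower copy. For $I\in\ZZ_q$, let $\langle I\rangle$ be its representative in $(-q/2,q/2]$. For an edge $e$ of $\cG$ starting in $S_j$, let $u_e\in[0,1)$ be the fractional part of $\lambda_jI_e$. For $x\in\Sigma$ put
\[
\widetilde n_x=\lambda(x)N_x-\dv u(x)-\tfrac1q\langle I_{e(x)}\rangle,\qquad n_x=\lfloor\widetilde n_x\rfloor .
\]
Here the divergence is taken in $\Sigma$, and the last term is present only if a ring edge $e(x)$ ends at $x$. The operators $n_x$ commute, have bounded range, and have integer spectrum in $[-6,6]$.

\begin{lemma}\label{lem:symmetry}
The derivation $\sum_x\ad n_x$ preserves $\Psi$.
\end{lemma}

\begin{proof}
For $x\in S_j$ with $1\le j<q$ we have $\widetilde n_x\equiv\lambda_j(N_x-\dv I(x))$ modulo $1$. Elsewhere $\widetilde n_x$ is an integer. By the Gauss law, $\vartheta(\widetilde n_x-n_x)$ therefore acts on $\Omega$ as a constant.

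Let $\Gamma\subset\Sigma$ be a finite set which contains either all or none of each chimney. The divergences cancel in the sum over $\Gamma$. The operator
\[
\sum_{x\in\Gamma}\lambda(x)N_x=N(1_\Gamma E_+)+\sum_{t,j}\big(\lambda_jN(E_{t,j})+\tfrac1qC_j\big),
\]
where $t$ runs over the chimneys in $\Gamma$, is fixed by $\vartheta$.

Consider ring $j$. On $\Omega$ the variables $\vartheta(I_{e_i})$ take the values $C_j-b_1$ for $i=0$ and $b_i-b_{i+1}$ for $i\ge1$, where $0\le b_i<m_i$ and $b_l=0$. All these integers are smaller than $q/2$ in absolute value. So $\vartheta(\sum_i\langle I_{e_i}\rangle)\Omega=C_j\Omega$, and the terms $C_j/q$ cancel. We obtain
\[
\vartheta\Big(\sum_{x\in\Gamma}n_x\Big)\Omega=\big(N(1_\Gamma E_+)+\mathrm{const}\big)\Omega .
\]
For a local $A$ it follows that $\Psi([\sum_\Gamma n_x,A])=\Psi_0([N(1_\Gamma E_+),\vartheta(A)])$. For large $\Gamma$ the last commutator is the quasi-free derivation of $E_+$ applied to $\vartheta(A)$. Its expectation vanishes because $[E_+,P]=0$.
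\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chimney} ii)]
It remains to make the symmetry on-site. Away from the upper chimneys, $n_x$ is $N_x$ or $0$, and we take it as the charge. At each vertex of an upper chimney, add an ancilla with charges $-6,\dots,6$ in the state of charge $0$, and declare the other degrees of freedom there neutral. Then shift each ancilla cyclically by $n_x$.

These controlled shifts commute and have bounded range, so they form a circuit of finite depth. The resulting state $\psi$ is therefore gapped, by Proposition \ref{prop:gapped}. On its GNS vector each ancilla charge acts as $n_x$. So $\psi$ is invariant under the on-site action, by Lemma \ref{lem:symmetry}.

In $\{x_1<0\}$ the state $\psi$ is the quasi-free state of $P$, with the upper plane charged and the lower plane neutral. By Lemma \ref{lem:cut} iii) and the Combes--Thomas estimate, far to the left it approaches a product of two planar Hofstadter states. Only the charged one contributes to the Hall conductance. For a suitable orientation of $\Sigma$, Lemma \ref{lem:Halllocal} gives $\sigma_H(\psi)=1$.
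\end{proof}

\appendix

\section{Proofs of the analytic lemmas}\label{app:lemmas}

In this appendix we prove the two lemmas of Section \ref{sec:systems}. Both proofs are variants of arguments from \cite{BMNS}.

\begin{proof}[Proof of Lemma \ref{lem:compare}]
We may assume that $\ell$ is large. Let $B$ be even and supported in $B(x,\ell/4)$. Duhamel's formula bounds $\|\tau'_tB-\tau_tB\|$ by $|t|\sup_{|t'|\le|t|}\|(\sH'-\sH)(\tau_{t'}B)\|$. All terms of $\sH'-\sH$ are at distance at least $\ell/4$ from the support of $B$, and $\ell/s\ge\ell^{3/4}$. So \eqref{eq:LR} gives
\begin{equation}\label{eq:Duhamel}
\|\tau'_tB-\tau_tB\|\le Ce^{-\sqrt\ell}\|B\|\qquad\text{for }|t|\le\sqrt\ell .
\end{equation}
The tails of $w$ and $\widetilde w$ beyond $\sqrt\ell$ have integral $O(e^{-\ell^{1/4}})$. Hence the two pairs of filters agree on $B$ up to $Ce^{-\ell^{1/4}}\|B\|$. This bounds the first two terms.

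For the third term, consider first the bricks meeting $B(x,\ell/5)$. On these $\sF$ and $\sF'$ agree. The nonzero components are supported in $B(x,\ell/4)$, and their number is polynomial in $\ell$. The bound just proved handles them.

Group the remaining components of $\sF'$ according to the site $y=x_Y$. This gives observables $f_y$, uniformly almost local at $y$ and supported outside $B(x,\ell/5)$. We have $\|[\tau'_tf_y,A]\|=\|[f_y,\tau'_{-t}A]\|$. So \eqref{eq:LR} and \eqref{eq:Duhamel} give $\|[\cK'f_y,A]\|\le Ce^{-\ell^{1/4}}\|A\|$.

Since $\cK'f_y$ is uniformly almost local at $y$, the same commutator is also at most $C\,d(x,y)^{-2n-2}\|A\|$. The geometric mean of the two bounds is summable over $y$, with sum $O(e^{-\ell^{1/5}})\|A\|$. The remaining components of $\sF$ are treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Put $\alpha_u=1$ in case (a), and work in the GNS space of $\psi$ with vector $\Omega$. We have $\varphi_u=\langle\Omega_u,\alpha_u(\cdot)\Omega_u\rangle$. Here $\Omega_u$ is the ground state vector of the operator $\widehat H_u$ obtained by adding $\sqrt{-1}\,\alpha_u(V_u)$ to the GNS Hamiltonian of $\alpha_u\circ\sH_u\circ\alpha_u^{-1}$.

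Fix $u$ and let $v\to u$. We claim that $\|(\widehat H_v-\widehat H_u)\Omega_u\|=O(v-u)$. In case (b) only the bounded perturbation varies, so this is clear. In case (a), use the spectral flow \cite{BMNS} along $\sH_u-\lambda\ad V_u$, $0\le\lambda\le1$. Its generator is a filter applied to $V_u$, which is almost local. So $\Omega_u=U\Omega$ with $U$ almost local, and the claim follows from $\|(\sH_v-\sH_u)(U)\|=O(v-u)$.

The lowest eigenvalue of each $\widehat H_v$ is at most $\Delta/4$, and the rest of its spectrum lies in $[3\Delta/4,\infty)$. The claim therefore gives $\|\Omega_v-\Omega_u\|=O(v-u)$ for a suitable choice of phases.

By \eqref{eq:JK} we can write
\[
A-\varphi_u(A)=B+\sH'_u(\cK'_uA),\qquad B=\cJ'_uA-\varphi_u(A).
\]
Both $\alpha_u(B)$ and its adjoint annihilate $\Omega_u$. In particular $\varphi_u(\sF(B))=0$ for every $\sF\in\Dal$, and so for the generator of $\alpha_u$. Together with the estimate on $\Omega_v-\Omega_u$, this gives $\varphi_v(B)=o(v-u)$.

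Since $\varphi_v\circ\sH'_v=0$, we also have
\[
\varphi_v(\sH'_u(\cK'_uA))=-\varphi_v\big((\sH'_v-\sH'_u)(\cK'_uA)\big).
\]
Hence the derivative of $\varphi_u(A)$ is $-\varphi_u(\dot\sH'_u(\cK'_uA))$. The state $\varphi_u$ is invariant under the dynamics of $\sH'_u$, and $\widetilde w$ is odd. So this number equals $\varphi_u(\cK'_u(\dot\sH'_u)(A))$.
\end{proof}

\end{document}
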